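\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Bor}{\mathrm{Bor}}
\newcommand{\Sz}{\mathcal{S}^0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}

\title[Double covers of the canonical surgery problems]{Double covers of the canonical surgery problems:\\ a short construction and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the canonical $4$-dimensional surgery problems have smooth solutions in a double cover, a result of Krushkal. The solution is a union of two $1$-handlebodies along solid tori. The published statement needs a correction: it identifies the boundary of a plumbing with the zero surgery on a Whitehead double, and these manifolds differ in general. We prove the theorem for all of the plumbings, and for the zero surgeries with balanced clasp signs, which still form a canonical family. We also show that the published statement is false for the Borromean rings with three clasps of the same sign.
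\end{abstract}

\maketitle

\section{Introduction}

Topological surgery works in dimension $4$ when the fundamental group is good \cite{FQ}. Amenable groups are good \cite{K2}, and a proof that nonabelian free groups are not has been announced \cite{O}. The unrestricted surgery conjecture is equivalent to the free sliceness of the Whitehead doubles of the \emph{generalized Borromean rings} \cite{F}, \cite{FQ}. These are the links $L=(l_1,\dots,l_n)$ with vanishing linking numbers that arise from the Hopf link by repeatedly Bing doubling components and taking untwisted parallel copies. The Borromean rings $\Bor$ are the first example.

Choose signs $\e_1,\dots,\e_n\in\{\pm1\}$. Let $\Wh(L)$ be the untwisted Whitehead double with these clasp signs, and let $\Sz(\Wh(L))$ be its zero surgery. The slicing problem asks for a $4$-manifold with this boundary and the homotopy type of $\vee^n S^1$. Krushkal \cite[Theorem 1.2]{K1} states that, for all such $L$ and all signs, a double cover of $\Sz(\Wh(L))$ bounds a smooth $4$-manifold homotopy equivalent to the corresponding double cover of $\vee^nS^1$.

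His proof uses the following manifold $M_L$. Attach zero-framed $2$-handles to $B^4$ along $L$ and an untwisted parallel copy $L'$, and plumb the handles on $l_i$ and $l_i'$ with sign $\e_i$. The proof has two parts. The first identifies $\partial M_L$ with $\Sz(\Wh(L))$, by a calculation following Freedman and Teichner \cite[Lemma 2.1]{K1}, \cite{FT}. The second fills a double cover of $\partial M_L$. We replace the second part by a direct construction. The first part turns out to require a hypothesis.

Call the signs \emph{balanced} if the components of $L$ can be divided into families of untwisted parallel copies, with the signs in each family adding up to zero. Let $\Gamma$ be the double cover of $\vee^nS^1$ which is nontrivial over every circle. It has two vertices, joined by $2n$ edges.

\begin{thm}\label{main}
Let $L$ be any generalized Borromean rings, with any choice of signs.
\begin{enumerate}
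\item[(a)] There is a compact smooth $4$-manifold $N$ homotopy equivalent to $\Gamma$ whose boundary is the corresponding double cover of $\partial M_L$.
\item[(b)] If the signs are balanced, then $\partial M_L\cong\Sz(\Wh(L))$, and $\partial N$ is the corresponding double cover of $\Sz(\Wh(L))$.
\end{enumerate}
\end{thm}

Part (a) is the full conclusion of Krushkal's construction. If his Lemma 2.1 were granted, it would be exactly the published theorem. Part (b) suffices for the application to surgery. Indeed, adding to each $l_i$ a parallel copy with the opposite sign makes any $\Wh(L)$ a sublink of a balanced double. A sublink of a freely slice link is freely slice, since putting a slice disk back kills one free generator. So the balanced doubles are themselves a canonical family.

The proof in \cite{K1} divides the link into three parts and unlinks it in different ways in the two sheets. It then builds $4n$ immersed spheres, removes their extra intersections using transverse spheres, and performs surgery. We keep the idea of treating the two sheets differently, but need no spheres and no surgery. We split the link into two unlinks, remove disks for one of them from each of two $4$-balls, and glue. Fillings of this kind, for unions of two knot exteriors, go back to Gordon \cite{Go}.

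We do not prove the theorem as printed in \cite{K1}, because in that generality it is false.

\begin{thm}\label{false}
Suppose the three clasps of $\Wh(\Bor)$ have the same sign. Then no connected double cover of $\Sz(\Wh(\Bor))$ bounds a compact smooth $4$-manifold homotopy equivalent to a graph. The same holds for every connected finite cover induced from $\vee^3S^1$.
\end{thm}

The closest earlier result is Levine's theorem that this link is not smoothly slice \cite{L}, proved with covering links and the $\tau$ invariant. We use Donaldson's theorem instead, in the manner of Cochran and Gompf \cite{CG}. We do not decide the case of $\Wh(\Bor)$ with mixed signs, or the existence of topological fillings for unbalanced signs.

Freedman and Krushkal \cite[Section 3]{FK} corrected a related Kirby calculus identity, after an observation of Cha, Kim and Powell, but regarded ordinary Whitehead doubles as unaffected. The discrepancy found here does affect them, and it can be seen in first homology. The slicing theorem of \cite{FT} is not in question; it is also proved in \cite{CKP}.

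Section \ref{filling} proves Theorem \ref{main}. Section \ref{signs} gives the homology computation and proves Theorem \ref{false}.

\section{Filling the double cover}\label{filling}

We first construct $N$ and then compare $\partial M_L$ with the zero surgery. Orient parallel components in the same direction, and let $E$ be the exterior of $J=L\cup L'$. Denote its boundary tori by $T_i,T_i'$, the meridians by $m_i,m_i'$, and the zero-framed longitudes by $\lambda_i,\lambda_i'$.

Plumbing two $2$-handles deletes their surgery solid tori from the boundary and identifies the exposed tori, exchanging the circle factors. Thus $\partial M_L$ is $E$ with each $T_i$ glued to $T_i'$ by
\begin{equation}\label{plumb}
m_i\longmapsto \e_i\lambda_i',\qquad \lambda_i\longmapsto \e_i m_i'.
\end{equation}
This formula fixes our sign convention for plumbings. The map $\partial M_L\to\vee^nS^1$ projects a collar of the $i$th torus onto the $i$th circle and collapses the rest to the vertex. The cover induced by $\Gamma$ therefore consists of two copies $E,\overline E$ of the exterior. The torus $T_i$ is glued to $\overline T{}'_i$, and $T_i'$ to $\overline T_i$, each time exchanging meridians and longitudes.

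\begin{proof}[Proof of Theorem \ref{main}(a)]
Write $J=A\cup B$, where $A$ and $B$ lie in disjoint tubular neighborhoods of the two components of the original Hopf link. Both are unlinks, because Bing doubling and taking untwisted parallel copies send unlinks to unlinks. The linking number of a component of $A$ with a component of $B$ is the product of their winding numbers in these two solid tori. All such products vanish, so on one side, say $A$, every winding number is zero. Hence
\begin{equation}\label{null}
\text{every component of $A$ is null-homotopic in $S^3\smallsetminus B$.}
\end{equation}

Let $X_A$ be the exterior in $B^4$ of standard disks bounded by $A$. It is a $1$-handlebody, homotopy equivalent to a wedge of meridians of $A$. Its boundary is the zero surgery on $A$. This is $E$ with $2n$ solid tori attached, in which the longitudes of $A$ and the meridians of $B$ bound disks. Define $X_B$ in the same way in a second $4$-ball. Its boundary is $\overline E$ with $2n$ solid tori attached, in which the meridians of $A$ and the longitudes of $B$ bound disks.

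The gluing maps of the double cover match $A$ with $A$ and $B$ with $B$, and they exchange meridians and longitudes. So they extend over these solid tori. Join each matched pair of solid tori by a product and smooth the corners:
\[
N=X_A\;\cup\;\coprod_{2n}\,(S^1\times D^2\times I)\;\cup\;X_B .
\]
Then $\partial N$ is the required double cover.

To find the homotopy type of $N$, shrink each $S^1\times D^2\times I$ to its core annulus. An annulus belonging to $A$ joins a meridian of $A$ in $X_A$ to a component of $A$ in $X_B$. By \eqref{null} the second end can be homotoped to a point. The annulus then becomes a disk on the meridian, joined by an arc to $X_B$. With these disks added, $X_A$ is contractible.

An annulus belonging to $B$ joins a meridian of $B$ in $X_B$ to a loop in this contractible space. So it too becomes a disk on the meridian together with an arc, and these disks make $X_B$ contractible. What remains is two contractible spaces joined by $2n$ arcs. Thus $N\simeq\Gamma$.

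The equivalence can be chosen to extend the given map $\partial N\to\Gamma$. Collapse $X_A$ and $X_B$ to the vertices and project the products to the edges. This induces an epimorphism between free groups of the same finite rank, which is an isomorphism.
\end{proof}

The zero surgery has a similar description, with different curves in place of the meridians.

\begin{lemma}\label{boundary}
For any link $L$, the manifold $\Sz(\Wh(L))$ is $E$ with each $T_i$ glued to $T_i'$ by
\begin{equation}\label{wh}
m_i+\e_i\lambda_i\longmapsto \e_i\lambda_i',\qquad
\lambda_i\longmapsto \e_i(m_i'+\e_i\lambda_i').
\end{equation}
A meridian of the $i$th component of $\Wh(L)$ crosses the $i$th torus once and misses the others.
\end{lemma}

The proof combines two standard facts: a Whitehead double is a blown-down Bing double, and integer surgery on a connected sum is a union of two exteriors. Compare \cite{MO} and \cite[Appendix A]{Z}.

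\begin{proof}
Let $\gamma_i$ be the sum of $l_i$ and $-l_i'$ along a short band in the annulus between them, and let $u_i$ be a small circle around the band. Then $u_i\cup\gamma_i$ is the Bing double of $l_i$. Blowing down either component with framing $\e_i$ turns the other into the Whitehead double with clasp sign $\e_i$. This twist is supported inside a tubular neighborhood of $l_i$. It preserves the zero framing because $\operatorname{lk}(u_i,\gamma_i)=0$.

So $\Sz(\Wh(L))$ is surgery on the $u_i$ with framing $0$ and on the $\gamma_i$ with framing $\e_i$. The $u_i$ form an unlink, and we regard them as dotted circles. This gives $\Sz(\Wh(L))=\partial W$, where $W$ is the following handlebody.
\begin{quote}
$(*)$ For each $i$, attach to $B^4$ a $1$-handle with feet centered on $l_i$ and $l_i'$. Then attach a $2$-handle along the sum $\gamma_i$ of $l_i$ and $-l_i'$ over that $1$-handle, with framing $\e_i$ relative to the zero framings of $l_i$ and $l_i'$.
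\end{quote}

The exterior of the $\gamma_i$ in the boundary of the $1$-handlebody is $E$ with a meridional annulus of each $T_i$ glued to one of $T_i'$, so that $m_i\mapsto -m_i'$. The surgery slope meets the meridian of $\gamma_i$ once. Hence the surgery solid torus is a product between the two remaining annuli, and it completes the gluing of $T_i$ to $T_i'$. Its meridian disk has boundary $\lambda_i-\lambda_i'+\e_im_i$, so $\lambda_i+\e_im_i\mapsto\lambda_i'$. Together with $m_i\mapsto-m_i'$, this is \eqref{wh}.

Finally, a meridian of $u_i$ runs once over the $i$th $1$-handle, and so crosses the $i$th torus once and no other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Consider one family of parallel components. The curves $l_i,l_i'$ belonging to it are fibers of a zero-framed solid torus $D^2\times S^1$ which contains no other component of $J$. This solid torus meets $E$ in $P\times S^1$, where $P$ is a disk with holes.

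The signs in the family add up to zero. So there is a smooth map $\varphi\colon P\to S^1$ which equals $1$ near $\partial D^2$ and has degree $\e_i$ on both $m_i$ and $m_i'$. The map $(x,z)\mapsto(x,\varphi(x)z)$ extends by the identity to a diffeomorphism of $E$. Doing this for every family gives a diffeomorphism which fixes the longitudes and sends
\[
m_i\longmapsto m_i+\e_i\lambda_i,\qquad m_i'\longmapsto m_i'+\e_i\lambda_i'.
\]
It carries the gluing \eqref{plumb} to the gluing \eqref{wh}. Hence $\partial M_L\cong\Sz(\Wh(L))$. Each torus is preserved, so the maps to $\vee^nS^1$, and the double covers, correspond.
\end{proof}

\section{Clasp signs and finite covers}\label{signs}

In this section we show that the two boundaries differ in general, and that the difference affects the truth of the theorem.

The calculation in \cite[Lemma 2.1]{K1} takes place in a solid torus around each $l_i$, so it would apply to any link. The meridian of that solid torus is homologous to $m_i+m_i'$. This class becomes $0$ under \eqref{wh}, but $2\e_i\lambda_i$ under \eqref{plumb}. For example, let $L$ be the Hopf link. Then $\lambda_1=\lambda_1'=m_2+m_2'$ in $H_1(E)$, and symmetrically for $\lambda_2$. The gluing \eqref{plumb} imposes the relations
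\[
m_1=m_1'=2\e_1m_2,\qquad m_2=m_2'=2\e_2m_1 .
\]
So $H_1(\partial M_L)$ has torsion of order $|4\e_1\e_2-1|$, which is $3$ or $5$. On the other hand, $H_1(\Sz(\Wh(L)))=\Z^2$.

For the Borromean rings we use two known results.
\begin{enumerate}
\item[(i)] If the intersection form of a closed oriented smooth $4$-manifold is definite, then it is diagonalizable over $\Z$. There is no hypothesis on the fundamental group \cite{D}.
\item[(ii)] Surgery with framing $+1$ on the right-handed trefoil is the Poincar\'e homology sphere, oriented as the boundary of the positive definite $E_8$ plumbing \cite{KS}.
\end{enumerate}
Blowing down two components shows that the manifold in (ii) is also $+1$ surgery on all three components of $\Bor$.

\begin{proof}[Proof of Theorem \ref{false}]
The Borromean rings are amphichiral, so we may assume that all $\e_i=+1$. Let $W$ be the handlebody $(*)$ for $L=\Bor$. Each $\gamma_i$ is null-homotopic in the $1$-handlebody, so $\pi_1W$ is the free group $F_3=\pi_1(\vee^3S^1)$. The map $\pi_1\partial W\to F_3$ is onto and is an isomorphism on first homology. In particular, every double cover of $\partial W$ is induced from $\vee^3S^1$, and it suffices to prove the second assertion.

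Let $G\to\vee^3S^1$ be a connected finite cover and $W_G$ the corresponding cover of $W$. Suppose that $\partial W_G\cong\partial N$, where $N$ is compact, smooth and homotopy equivalent to a graph.

By duality, $H_1(\partial N;\Z/2)\to H_1(N;\Z/2)$ is an isomorphism. It follows that $N$ is orientable, and that the composition
\[
\pi_1\partial N\longrightarrow\pi_1G\subset F_3\longrightarrow H_1(F_3;\Z/2)=(\Z/2)^3
\]
extends to $\pi_1N$ with the same image. A finite cover of $N$ is again homotopy equivalent to a graph. Passing to the covers defined by the kernels, we may therefore assume that $\pi_1G$ maps trivially to $(\Z/2)^3$. Fix a vertex $v$ of $G$, and let $e_1,e_2,e_3$ be the lifts of the three oriented circles that start at $v$. They now end at three distinct vertices, all different from $v$.

The manifold $W_G$ has a $4$-ball for each vertex of $G$, with a copy of $J=\Bor\cup\Bor'$ in its boundary. For each edge $e$ over the $i$th circle it has a $1$-handle and a $2$-handle. The $2$-handle is attached with framing $+1$ along the sum $\gamma_e$ of $l_i$ at the initial vertex of $e$ and $-l_i'$ at the terminal vertex. The cores of the $2$-handles, capped off by Seifert surfaces pushed into the $4$-balls, form a basis of $H_2(W_G)$. All linking numbers in $J$ vanish, so the intersection form in this basis is the identity matrix.

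Form the closed oriented manifold $X=W_G\cup -N$. We have $H_2(N;\Q)=0$, and by duality $H_1(\partial N;\Q)\to H_1(N;\Q)$ is injective. The Mayer--Vietoris sequence shows that $H_2(W_G;\Q)\to H_2(X;\Q)$ is onto. Hence $X$ is positive definite.

The edges $e_1,e_2,e_3$ form a tree, so their three $1$-handles and the four adjacent $4$-balls form a single $4$-ball. The curves $\gamma_{e_1},\gamma_{e_2},\gamma_{e_3}$ lie in its boundary. They are the components of $\Bor$ at $v$, each summed with an unknot lying in a separate ball. Thus they form the Borromean rings, with framings $+1$. Adding their $2$-handles gives a codimension zero submanifold of $X$ bounded by the Poincar\'e sphere, oriented as in (ii).

Replace this submanifold by the positive definite $E_8$ plumbing. Intersection forms split orthogonally along a homology sphere. So the result is a closed smooth $4$-manifold whose form is $E_8\oplus\Lambda$, with $\Lambda$ positive definite. Every vector of square $1$ lies in $\Lambda$, so the form is not diagonalizable. This contradicts (i).
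\end{proof}

\end{document}
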